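# Regression on manifolds: The price of the ambient dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric regression is expected to be easy when the predictors lie on a set of low dimension, however many predictors there are. We determine when this is true. For a function with $s$ derivatives on a $d$-dimensional subset of $\mathbb R^p$ that is flat to order $k$, we find the minimax risk jointly in the sample size $n$ and in $p$. The bounds match up to constants, except at finitely many values of $d$, where they match up to logarithms. When $p\ge n$, the rate is $n^{-2s_*/(2s_*+d)}$ with $s_*=\min(s,2k,k+d/2)$. When only the dimension of the set is known, we find the exact power of $p$ that multiplies the classical rate. We also remove the geometric assumptions. For $s\le3$ and every design, one convex program estimates the function or its exterior derivative at the minimax risk of that design, up to logarithmic factors.

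## 1. Introduction

A common explanation for the success of regression with many predictors is that the predictors are strongly dependent. If they lie on a manifold of dimension $d$, then a function of smoothness $s$ can be estimated with squared error of order $n^{-2s/(2s+d)}$. The number $p$ of predictors does not appear in the exponent.

It may still appear in the constant. Aswani, Bickel and Tomlin [2] pointed out that such a rate therefore says little about the "large $p$, small $n$" regime for which the manifold hypothesis is intended. To reach that regime, they assumed that both the manifold and the function are sparse. Their estimators of the function and its exterior derivative also require a manifold of integer dimension.

This paper asks what the ambient dimension really costs, with no sparsity assumption. We also ask how to estimate derivatives when the collinearities do not form a manifold.

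### 1.1. Overview

Our first result is that the cost depends on how flat the set of predictors is. For fixed $p$, flatness has no effect on the minimax rate. For large $p$, it limits how much smoothness any estimator can use. Flatness of order $k$ supports smoothness up to $\min(2k,k+d/2)$, and beyond this threshold the ambient dimension changes the exponent of $n$. Theorem 3.1 gives the whole transition between fixed and large $p$. The optimal estimator is a multiscale form of principal components regression.

Our second result is that the geometry need not be modeled at all. Theorem 5.1 gives a linear estimator that is nearly minimax for the design in hand, whatever that design is. It applies to function values and to derivatives. It rests on a form of Whitney's extension theorem whose constant is polylogarithmic in the number of points and independent of $p$.

### 1.2. Previous work

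Bickel and Li [3] showed that local polynomial regression adapts to an unknown manifold. Derivative estimation was developed in [2, 5]. Adaptation to intrinsic dimension has since been proved for nearest neighbors [16], Gaussian processes [27], kernel machines [11, 18], multiscale regression [19] and neural networks [12, 20]. A related model with predictors in a tube around a manifold is studied in [26].

The ambient dimension is harmless for Lipschitz functions [16], and multiscale methods control it on smooth manifolds [19]. For higher smoothness under a condition on dimension alone, the available upper bounds have constants that grow with $p$. Making these constants polynomial is a main aim of [12]. We know of no earlier lower bound showing that this growth is necessary, or that the exponent of $n$ changes for large $p$.

Our upper bound uses the telescoping of Taylor polynomials from [15], the geometric wavelets of [1] and the leave-one-out device of [10]. The lower bound uses Assouad's method and the standard net bound for random multilinear forms. The new ingredient is the hierarchy of scales on which the two bounds meet.

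For a given design, near-optimality of linear estimators is due to Donoho [6] for one functional, and to Juditsky and Nemirovski [14] for sets described by matrix inequalities. We follow the argument of [14]. Applying it requires a description of the traces of smooth functions on a finite set, which is Whitney's problem [25]. Dimension-free descriptions are known for $C^{1,1}$ functions [17, 24]. At higher order, the constants in [4, 9] depend on $p$. Our extension operator is Shepard's interpolant [7, 21] with an exponent of order $\log n$, and the resulting bound parallels the logarithmic bound for Lipschitz maps in [13].

## 2. Problem setup

We observe $Y_i=f(X_i)+\varepsilon_i$ for $i=1,\dots,n$. The $X_i$ are independent with law $\mu$ on $\mathbb R^p$, and the $\varepsilon_i$ are independent standard normal variables, independent of the $X_i$. We write $|\cdot|$ for the Euclidean norm. For a multilinear form $Q$, we write $\|Q\|$ for its largest absolute value on unit vectors.

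Fix real numbers $s>0$, $d>0$, $k\ge1$ and $A\ge1$. Let $r$ be the largest integer strictly below $s$. We assume the following.

1. The function $f$ belongs to the class $\mathcal F$ defined by
$$\|D^if(x)\|\le1\quad(0\le i\le r),\qquad \|D^rf(x)-D^rf(y)\|\le|x-y|^{s-r}$$
for all $x,y\in\mathbb R^p$.

2. For $0<h\le1$, the support $\mathcal M$ of $\mu$ can be covered by at most $Ah^{-d}$ balls of radius $h$.

3. For $x\in\mathcal M$ and $h>0$, the part of $\mathcal M$ within distance $h$ of $x$ lies within distance $Ah^k$ of an affine subspace of dimension at most $A$.

The class $\mathcal F$ is the rotation-invariant Hölder ball. Assumption 3 quantifies local near-collinearity. It is vacuous for $k=1$, and then only the Minkowski dimension of $\mathcal M$ is restricted. A manifold with bounded volume and reach bounded below satisfies the assumptions with $k=2$ [8]. If it also has uniformly $C^k$ charts, Taylor's theorem gives order $k$. No density is required.

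The minimax risk is
$$R(n,p)=\inf_{\hat f}\sup_{f,\mu}\mathbb E\int(\hat f-f)^2\,d\mu .$$
Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $s,d,k,A$. They never depend on $n$ or $p$.

## 3. Large $p$, small $n$

A *chain ending at $N$* is a sequence of real numbers $\mathbf N=(N_0,\dots,N_j)$, with $0\le j\le r$, such that
$$1\le N_0\le N_1\le\dots\le N_j=N,\qquad N_a\le pN_{a-1}\quad(1\le a\le j).$$
Its *value* is
$$V(\mathbf N)=N_0^{-(s-j)/d}\,(N_1\cdots N_j)^{-k/d}\,(N_{j-1}/N_j)^{1/2}. \tag{3.1}$$
For $j=0$ this means $N^{-s/d}$. Let $W(N)$ be the largest value of a chain ending at $N$.

To interpret (3.1), divide $\mathcal M$ into $N_0$ cells and place a polynomial of degree $j$ in each. Inside a cell, $\mathcal M$ can bend by $N_1^{-k/d}$ in up to $p$ orthogonal directions. One linear factor of the polynomial can thus distinguish $p$ subcells. A second factor distinguishes $p$ pieces of each subcell, and so on. After $j$ steps there are $N_j$ cells on which the function can take independent signs, with amplitude $V(\mathbf N)$.

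Truncating the entries of a chain at a smaller endpoint does not decrease its value. Multiplying a chain by $t\ge1$ divides its value by $t^{(s-j+jk)/d}$. Hence $W$ is nonincreasing and continuous, with $W(1)=1$. There is therefore a unique $N_*\in[1,n]$ satisfying
$$W(N_*)^2=N_*/n. \tag{3.2}$$
Since $W(N)\ge N^{-s/d}$, we have $N_*\ge n^{d/(2s+d)}$.

Call $d$ *critical* if $d/2=ik$ for an integer $1\le i<r$, or if $d/2=s-j+(j-1)k$ for an integer $1\le j\le r$.

**Theorem 3.1.** *Suppose that $A\ge A_0(s,d,k)$, $n\ge2$ and $p\ge d$. If $d$ is not critical, then*
$$c\,N_*/n\le R(n,p)\le C\,N_*/n .$$
*If $d$ is critical, the same holds with an additional factor $(\log n)^{2r+2}$ in the upper bound.*

*The lower bound holds for a single law $\mu$ that is known to the estimator. For integer $d$, this law is the image of the uniform distribution on a cube under a graph parametrization with bounded $C^k$ norm.*

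In particular, unlabeled data cannot improve the rate. The formula is explicit in the regimes of most interest.

**Corollary 3.2.** *Under the conditions of Theorem 3.1, and up to the logarithmic factor when $d$ is critical, the following hold.*

*(a) If $p\ge n$, then*
$$R(n,p)\asymp n^{-2s_*/(2s_*+d)},\qquad s_*=\min(s,\ 2k,\ k+d/2).$$
*This is also the order of $\sup_pR(n,p)$.*

*(b) If $k=1$, $s>1$ and $p^r\le n^{d/(2s+d)}$, then*
$$R(n,p)\asymp p^{\kappa/(2s+d)}\,n^{-2s/(2s+d)},\qquad \kappa=(r-1)(2s-r-2)+(2s-2-d)_+ .$$

*(c) If $k>1$, there is $\theta>0$ such that $R(n,p)\asymp n^{-2s/(2s+d)}$ for $p\le n^\theta$.*

The classical rate thus holds uniformly in $p$ exactly when $s\le\min(2k,k+d/2)$. Under a condition on dimension alone, no estimator can use more than two derivatives uniformly in $p$. Under a reach condition the limit is four, and for curves it is $5/2$. When the chart and the function both have three derivatives, as in [2], the rate is $n^{-6/(6+d)}$ for every $p$, with no sparsity.

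## 4. Multiscale regularization

To predict at a new point, we append it to the sample and work with the resulting $m=n+1$ design points. We put them in random order, so that ties are broken symmetrically. Let $h_l=2^{-l}$ and $L=\lceil\log_2 n/\min(s,1)\rceil$.

**Cells.** For $0\le l\le L$, choose a maximal set of design points at mutual distances greater than $h_l$. Call these the level-$l$ centers. Assign each design point to a nearest level-$L$ center, and each level-$l$ center to a nearest level-$(l-1)$ center. Each design point $x$ then has a center $c_l(x)$ at every level. The points sharing a center form a cell, and the cells are nested.

**Flats.** In a level-$l$ cell with center $c$, consider the subspaces spanned by at most $A$ of the vectors $x-c$. Choose one that minimizes the largest distance to these vectors. Let $T_l(x)$ be the projection of $x-c$ onto it, and define
$$\pi_l(x)=c_l(x)+T_l(x),\qquad \Delta_l(x)=\pi_l(x)-\pi_{l-1}(x).$$
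Thus $T_l$ is a tangential coordinate, and $\Delta_l$ records the bending that first appears at level $l$.

**Kernels.** Consider indices $\tau=(t,l_0,\dots,l_j)$ with $t,j\ge0$, $t+j\le r$ and $0\le l_0<l_1\le\dots\le l_j\le L$. For $0\le i\le j$, let
$$\Phi_\tau=T_{l_0}^{\otimes t}\otimes\Delta_{l_1}\otimes\dots\otimes\Delta_{l_j},\qquad
K_{\tau,i}(x,x')=\langle\Phi_\tau(x),\Phi_\tau(x')\rangle\,\mathbf 1\{c_{l_i}(x)=c_{l_i}(x')\}.$$

**Projection.** For positive vectors, write $\delta(\mathbf M,\mathbf N)=\max_a|\log(M_a/N_a)|$. Put $M_a=h_{l_a}^{-d}$, and let $\mathbf N^*$ be a best chain ending at $N_*$ with the same $j$. Define
$$\delta_\tau=\delta(\mathbf M,\mathbf N^*),\qquad N_\tau=\max(1,\,N_*e^{-\eta\delta_\tau}).$$
Here $\eta>0$ is a small constant, and we take $\eta=0$ if $d$ is critical. Let $S\subset\mathbb R^m$ be spanned by the leading $\lceil C_0N_\tau\rceil$ eigenvectors of each matrix $K_{\tau,i}$, for a large constant $C_0$. Let $H$ be the orthogonal projection onto $S$. Giving the new point the index $m$, we predict
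$$\hat f(X_m)=\sum_{i\le n}H_{mi}Y_i. \tag{4.1}$$

**Theorem 4.1.** *Under the assumptions of Section 2, the estimator (4.1) attains the upper bound of Theorem 3.1.*

The kernel entries are products of inner products in $\mathbb R^p$, so no tensor has to be formed. The number of arithmetic operations is polynomial in $n$ and linear in $p$.

## 5. Arbitrary designs and the exterior derivative

We now drop Assumptions 2 and 3 and fix arbitrary design points $x_1,\dots,x_n$. Let $E$ consist of these points and at most $n$ others. A *field* $\theta=(P_x)_{x\in E}$ assigns a polynomial of degree at most $r$ to each point of $E$. The Taylor polynomials of $f$ form a field $\theta(f)$.

The target is $\Lambda\theta(f)$, where $\Lambda$ is any linear map into a Euclidean space. Examples are the values of $f$ at test points and, for $s>1$, the exterior derivative restricted to a given subspace. Let $R^*$ be the minimax risk over $\mathcal F$ for this design and target, under squared Euclidean loss.

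For $0\le i\le r$ and distinct $x,y\in E$, consider the tensors
$$D^iP_x(x),\qquad |x-y|^{i-s}\,D^i(P_x-P_y)(x). \tag{5.1}$$
Arrange each as a $p\times p^{i-1}$ matrix, or as a scalar if $i=0$, and call these matrices $Z_\nu(\theta)$. Let $\mathcal G$ be the set of covariance matrices $\Gamma$ such that, for $\theta\sim\mathcal N(0,\Gamma)$,
$$\mathbb EZ_\nu Z_\nu^\top\preceq I,\qquad \mathbb EZ_\nu^\top Z_\nu\preceq I\qquad\text{for all }\nu .$$
These are linear matrix inequalities in $\Gamma$. With $\Omega\theta=(P_{x_i}(x_i))_{i\le n}$, define
$$\Psi(H,\Gamma)=\operatorname{tr}\{(H\Omega-\Lambda)\Gamma(H\Omega-\Lambda)^\top\}+\|H\|_F^2,\qquad
\hat H=\arg\min_H\max_{\Gamma\in\mathcal G}\Psi(H,\Gamma). \tag{5.2}$$
For fixed $s$, this is a semidefinite program of polynomial size.

**Theorem 5.1.** *For every $n\ge2$, every $p$, every design and every $\Lambda$,*
$$\sup_{f\in\mathcal F}\mathbb E|\hat HY-\Lambda\theta(f)|^2\le C\,p^{(r-2)_+}(\log n)^{2s}\log(np)\,R^*,$$
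*where $C$ depends only on $s$. For $s\le3$ the power of $p$ is absent.*

Near-collinearity, fractional dimension and singular points need no separate treatment. On a manifold, the theorem gives the following.

**Corollary 5.2.** *Let $d<p$ be an integer and $u=\min(s,k)>1$. Suppose that $X_i=\phi(U_i)$, where $U_i$ has density between $1/A$ and $A$ on $[-1,1]^d$ and $\phi$ has $C^k$ norm at most $A$, with $A$ large enough. The target is the exterior derivative $(Df(\phi(0))[\partial_a\phi(0)])_{a\le d}$, and the estimator is given the point and the tangent vectors that define it.*

*Then $\hat HY$ has risk at most $Cn^{-2(u-1)/(2u+d)}$ times the factor in Theorem 5.1. No estimator has maximal risk below $cn^{-2(u-1)/(2u+d)}$.*

## 6. Conclusion

Intrinsic dimension determines the minimax rate uniformly in $p$ only up to a threshold of smoothness set by the geometry. We have found that threshold and the cost of exceeding it. For functions with up to three derivatives, we have also given an estimator that is nearly optimal for each individual design.

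Several questions remain. We do not know the correct logarithmic factor at critical dimensions, or whether the power of $p$ in Theorem 5.1 can be removed by an efficient estimator when $s>3$. We have not treated errors in the predictors, and we have not tested the estimators numerically.

## Appendix

We prove the upper bound first, then the lower bound, and then the results of Section 5.

**Lemma A.1.** *The construction of Section 4 has the following properties.*

*(a) There are at most $Ch_l^{-d}$ cells at level $l$, and $|x-c_l(x)|\le2h_l$.*

*(b) $|T_l|\le2h_l$ and $|\Delta_l|\le Ch_l^k$.*

*(c) On a level-$l$ cell, each of $T_{l'}$ and $\Delta_{l'}$ with $l'\le l$ takes values in a subspace of dimension at most $2A+1$.*

*Proof.* A ball of radius $h_l/2$ contains at most one level-$l$ center. Also, $|x-c_l(x)|\le h_l+\dots+h_L$. This proves (a) and the bound on $T_l$.

By Assumption 3, the vectors $x-c$ in a cell lie within $\epsilon=2A(2h_l)^k$ of a linear subspace of dimension at most $A$. Project them onto that subspace, and choose among the projections a basis of their span with maximal volume. By Cramer's rule, every projection is a combination of this basis with coefficients in $[-1,1]$. Hence every $x-c$ is within $(A+1)\epsilon$ of the span of the corresponding original vectors. It follows that $|x-\pi_l(x)|\le Ch_l^k$, which gives (b).

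Finally, $\Delta_l=(c_l-c_{l-1})+T_l-T_{l-1}$ and the cells are nested. This gives (c). ∎

Distances in $\mathbb R^m$ are now measured in the norm $m^{-1/2}|\cdot|$. For an index $\tau$, put
$$\alpha_\tau=M_0^{-(s-j)/d}(M_1\cdots M_j)^{-k/d}.$$

**Lemma A.2.** *For $f\in\mathcal F$, we have $f=\sum_\tau g_\tau+O(1/n)$ on the design points, where each $g_\tau$ has the following property. Either $g_\tau\in S$, or there is a chain $\mathbf N=(N_0,\dots,N_j)$ ending at $N_\tau$, with $N_a\le M_a$ for all $a$, such that*
$$\operatorname{dist}(g_\tau,S)\le C\alpha_\tau(N_{j-1}/N_j)^{1/2}. \tag{A.1}$$
*The last factor is omitted if $j=0$.*

*Proof.* Let $J_l$ be the Taylor polynomial of degree $r$ of $f$ at $c_l(x)$, and let $J_{-1}=0$. Then
$$f(x)=\sum_{l=0}^L(J_l-J_{l-1})(x)+O(h_L^s).$$
The $l$th summand equals $\sum_{i\le r}Q_i[(x-c_l)^{\otimes i}]$. The symmetric forms $Q_i$ depend only on the level-$l$ cell, and Taylor's theorem gives $\|Q_i\|\le Ch_l^{s-i}$.

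Replace $x-c_l$ by
$$\pi_L(x)-c_l=T_l(x)+\sum_{l<l'\le L}\Delta_{l'}(x).$$
Since $|x-\pi_L(x)|\le2h_L$, a term with $i\ge1$ changes by at most $Ch_l^{s-1}h_L$. Such terms occur only if $s>1$, so the total change is $O(h_L)$. Expanding by multilinearity now gives the decomposition, with
$$g_\tau(x)=\langle Q_{\tau,c_{l_0}(x)},\Phi_\tau(x)\rangle,\qquad \|Q_{\tau,c}\|\le Ch_{l_0}^{s-t-j}.$$
By Lemma A.1(b),
$$\max_c\|Q_{\tau,c}\|\,\max_x|\Phi_\tau(x)|\le C\alpha_\tau. \tag{A.2}$$
We approximate $g_\tau$ in three ways.

First, $\Phi_\tau(x)$ is a product tensor, so (A.2) gives $|g_\tau|\le C\alpha_\tau$.

Second, $g_\tau$ lies in the range of every $K_{\tau,i}$. On a level-$l_i$ cell, the first $t+i$ factors of $\Phi_\tau$ lie in subspaces of bounded dimension. Thus $K_{\tau,i}$ has rank at most $C_0M_ip^{j-i}$, for a suitable $C_0$. Consequently $g_\tau\in S$ if $M_ip^{j-i}\le N_\tau$ for some $i\le j$.

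Third, fix $i<j$. On each level-$l_i$ cell, restrict the first $t+i$ arguments of the form $Q=Q_{\tau,c}$ to these subspaces. Fixing orthonormal basis vectors in all arguments but the last leaves a vector of norm at most $\|Q\|$. The restricted tensor therefore has squared Euclidean norm at most $Cp^{j-i-1}\|Q\|^2$. Stacking these tensors over the cells, we can write $g_\tau=F\beta$, where
$$FF^\top=K_{\tau,i},\qquad|\beta|^2\le CM_ip^{j-i-1}\max_c\|Q_{\tau,c}\|^2 .$$
The trace of $K_{\tau,i}/m$ is at most $\max|\Phi_\tau|^2$. Each eigenvalue of $K_{\tau,i}/m$ that is not retained is thus at most $\max|\Phi_\tau|^2/N_\tau$. By (A.2),
$$\operatorname{dist}(g_\tau,S)\le C\alpha_\tau(M_ip^{j-i-1}/N_\tau)^{1/2}.$$

To combine these bounds, let $\tilde M_a=\min_{i\le a}M_ip^{a-i}$. Then $\tilde M_a\le M_a$ and $\tilde M_{a-1}\le\tilde M_a\le p\tilde M_{a-1}$. If $\tilde M_j\le N_\tau$, the second bound gives $g_\tau\in S$. Otherwise $N_a=\min(\tilde M_a,N_\tau)$ defines a chain ending at $N_\tau$. For $j\ge1$ it satisfies $N_{j-1}/N_j=\min(1,\tilde M_{j-1}/N_\tau)$. The first and third bounds give (A.1). ∎

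**Lemma A.3.** *If $d$ is not critical and $\eta$ is small enough, then $\dim S\le CN_*$ and $\operatorname{dist}(f,S)\le CW(N_*)$ for all $f\in\mathcal F$. If $d$ is critical, both bounds hold with an additional factor $(\log n)^{r+1}$.*

*Proof.* There are $O((\log n)^{r+1})$ indices $\tau$. In the critical case $N_\tau=N_*$, and the right side of (A.1) is at most $CV(\mathbf N)\le CW(N_*)$. Since $1/n\le W(N_*)$, the claim follows.

Suppose that $d$ is not critical. In logarithmic coordinates, the chains with a given $j$ that end at $N_*$ form a polytope, and $\log V$ is affine on it. The polytope is defined by bounds on the first coordinate and on differences of consecutive coordinates, with the last coordinate fixed. Each edge is therefore parallel to the indicator of an interval $[a,b]\subset\{0,\dots,j-1\}$.

If $b<j-1$, the slope of $\log V$ along this indicator is negative. If $b=j-1$, the slope is
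$$\frac12-\frac{(j-a)k}{d}\quad\text{for }a\ge1,\qquad \frac12-\frac{s-j+(j-1)k}{d}\quad\text{for }a=0 .$$
None of these slopes vanishes. Hence $\mathbf N^*$ is a vertex, and $\log V$ decreases at a rate bounded below along every edge leaving it. These edges generate a cone containing the polytope. Thus every chain $\mathbf N'$ in the polytope satisfies
$$V(\mathbf N')\le W(N_*)\,e^{-c\,\delta(\mathbf N',\mathbf N^*)}. \tag{A.3}$$

Let $\mathbf N$ be the chain in (A.1), and set $\mathbf N'=(N_*/N_\tau)\mathbf N$. Then $\delta(\mathbf N,\mathbf N')\le\eta\delta_\tau$ and $V(\mathbf N)\le e^{C\eta\delta_\tau}V(\mathbf N')$. Since $M_a\ge N_a$ and all exponents in $\alpha_\tau$ are negative,
$$\alpha_\tau(N_{j-1}/N_j)^{1/2}\le V(\mathbf N)\,e^{-c\,\delta(\mathbf M,\mathbf N)} .$$
The triangle inequality gives $\delta(\mathbf M,\mathbf N)+\delta(\mathbf N',\mathbf N^*)\ge(1-\eta)\delta_\tau$. Together with (A.3), this shows that, for small $\eta$,
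$$\operatorname{dist}(g_\tau,S)\le CW(N_*)\,e^{-c\delta_\tau/2}.$$
The vectors $\log\mathbf M$ lie in a fixed lattice, so these bounds sum to at most $CW(N_*)$. In the same way, $\dim S\le CN_*+C(\log n)^{r+1}$. This is at most $CN_*$ because $N_*\ge n^{d/(2s+d)}$. ∎

**Proof of Theorem 4.1.** Give the new point an unobserved response $Y_m$, and let $\mathbf f=(f(X_i))_{i\le m}$. By exchangeability, the risk of (4.1) equals
$$m^{-1}\,\mathbb E\,|(H-\operatorname{diag}H)Y-\mathbf f|^2 .$$
We have $|f|\le1$ and $\sum_iH_{ii}^2\le\|H\|_F^2=\dim S$. Separating bias and variance, we bound the risk by
$$\mathbb E\{2\operatorname{dist}(f,S)^2+3\dim S/m\}.$$
Lemma A.3 and (3.2) complete the proof. ∎

**Proof of Theorem 3.1.** It remains to prove the lower bound.

*Step 1: the base measure.* Let $q=\lceil d\rceil$ and $\lambda=2^{-q/d}\le1/2$. Form a Cantor set from $[0,1]$ by repeatedly keeping the two end pieces of relative length $\lambda$. Let $\nu$ be the uniform measure on the product of $q$ copies of this set. For integer $d$, it is Lebesgue measure on the unit cube. At level $l$ there are $2^{ql}$ cubes of equal mass and side $\lambda^l$.

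For each level-$l$ cube $I$, choose a smooth function $0\le\chi_I\le1$ with $\|D^i\chi_I\|\le C_i\lambda^{-il}$. We require that functions of the same level have disjoint supports, and that $\chi_I$ vanishes on the other cubes of its level. We also require that $\chi_I=1$ on all but a fraction $1/(2r+2)$ of the mass of $I$. For $\lambda=1/2$, use a cutoff inside $I$. For $\lambda<1/2$, use the gaps between the cubes.

*Step 2: the scales.* If $p<q+r$, then $p$ is bounded and $W(N_*)\asymp N_*^{-s/d}$. In this case take the chain with $j=0$. Otherwise take a best chain ending at $N_*$. If $j\ge1$, put $p'=\lfloor(p-q)/j\rfloor$, so that $p'\ge cp$. Define
$$l_0=\lfloor q^{-1}\log_2N_0\rfloor,\qquad l_a=l_{a-1}+\lfloor q^{-1}\log_2\min(p',N_a/N_{a-1})\rfloor .$$
Write $\rho_a=\lambda^{l_a}$ and $n_a=2^{q(l_a-l_{a-1})}$. Then
$$\rho_a^{-d}=2^{ql_a}\asymp N_a,\qquad n_a\asymp N_a/N_{a-1},\qquad n_a\le p' .$$
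A level-$l_j$ cube is specified by its level-$l_0$ ancestor and an address $b=(b_1,\dots,b_j)$, with $1\le b_a\le n_a$.

*Step 3: bounded multilinear forms.* Suppose that $j\ge1$. For each prefix $(b_1,\dots,b_{j-1})$, choose orthonormal vectors $y_b\in\mathbb R^{p'}$, indexed by $1\le b_j\le n_j$. For signs $\omega=(\omega_b)$ and $z_1,\dots,z_j\in\mathbb R^{p'}$, let
$$Q_\omega[z_1,\dots,z_j]=n_j^{-1/2}\sum_b\omega_b\,z_{1,b_1}\cdots z_{j-1,b_{j-1}}\langle y_b,z_j\rangle .$$
Draw the orthonormal systems independently and uniformly at random. For fixed $\omega$, the vectors $n_j^{-1/2}\sum_{b_j}\omega_by_b$ are then independent and uniform on the unit sphere. At fixed unit arguments, $Q_\omega$ is thus sub-Gaussian with variance parameter $1/p'$.

The norm $\|Q_\omega\|$ is at most twice the maximum over a product of $1/(2j)$-nets, each of size at most $(4j+1)^{p'}$. Hence
$$\mathbb P(\|Q_\omega\|>2t)\le2(4j+1)^{jp'}e^{-p't^2/2}\le1/4$$
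for a large constant $t$. By Fubini's theorem, we can fix the $y_b$ so that $\|Q_\omega\|\le2t$ for at least three quarters of the sign arrays. Call these arrays *good*.

If $j=0$, let $Q_\omega=\omega\in\{-1,1\}$, call both signs good, and read $n_j$ as $1$.

*Step 4: the design.* For $1\le a\le j$, define
$$\psi_a(u)=\rho_a^k\sum_I\chi_I(u)\,e_I,$$
where the sum is over the level-$l_a$ cubes. The vector $e_I\in\mathbb R^{p'}$ is the $b_a$th standard basis vector if $a<j$, and is $y_b$ if $a=j$. Let $\mu$ be the law of $(U,\psi_1(U),\dots,\psi_j(U),0)$ with $U\sim\nu$.

Because the supports are disjoint, $\|D^i\psi_a\|\le C\rho_a^{k-i}$ for $i\le\lceil k\rceil$. The parametrization is therefore Lipschitz and has bounded $C^k$ norm. The Lipschitz property gives Assumption 2. A Taylor polynomial of the parametrization takes values in an affine subspace of bounded dimension, which gives Assumption 3.

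*Step 5: the functions.* Give each level-$l_0$ cube $I$ an independent uniform sign array $\omega^I$. Let $\zeta$ be smooth, equal to $1$ on $[0,r]$ and to $0$ on $[r+1,\infty)$. With $z=(z_1,\dots,z_j)$, define
$$f_\omega(u,z)=c_0\,\rho_0^{s-j}\,\zeta(|z|^2/\rho_0^2)\sum_{I:\ \omega^I\text{ good}}\chi_I(u)\,Q_{\omega^I}[z_1,\dots,z_j].$$
The summands have disjoint supports, and $|z|\le C\rho_0$ wherever $f_\omega\ne0$. Therefore $\|D^if_\omega\|\le Cc_0\rho_0^{s-i}$ for $i\le r+1$. In particular,
$$\|D^rf_\omega(x)-D^rf_\omega(x')\|\le Cc_0\min(\rho_0^{s-r},\ \rho_0^{s-r-1}|x-x'|)\le Cc_0|x-x'|^{s-r}.$$
Thus $f_\omega\in\mathcal F$ if $c_0$ is small.

On the support of $\mu$, the cutoff $\zeta$ equals $1$. If $\omega^I$ is good, then above the cube with ancestor $I$ and address $b$ we have
$$f_\omega=c_0\,\omega_b^I\,w\,\chi(u),\qquad w=\rho_0^{s-j}(\rho_1\cdots\rho_j)^kn_j^{-1/2}\asymp W(N_*).$$
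Here $\chi(u)$ is the product of the functions $\chi_{I'}(u)$ over the cubes $I'$ containing $u$ at levels $l_0,\dots,l_j$. It equals $1$ on a set of $\nu$-measure at least $1/2$.

*Step 6: testing.* Fix a level-$l_j$ cube and flip its sign. With probability at least $1/2$, the array $\omega^I$ is good both before and after the flip. In that case the two functions differ, on the support of $\mu$, only above this cube. The Kullback–Leibler divergence between the two samples is at most
$$2nc_0^2w^2\,2^{-ql_j}\le Cc_0^2\,nW(N_*)^2/N_*=Cc_0^2\le1$$
for small $c_0$. By Le Cam's two-point inequality, the average risk of any estimator on this cube is at least $cw^2\int\chi^2\,d\nu$, where the integral is over the cube. Summing over the cubes gives $R(n,p)\ge cw^2\ge cN_*/n$. ∎

**Proof of Corollary 3.2.** (a) If $p\ge n$, the constraints $N_a\le pN_{a-1}$ are inactive for $N\le n$. We may then take $N_a=1$ for $a\le j-2$. The value is a power of $N_{j-1}$, so its maximum occurs at $N_{j-1}=1$ or $N_{j-1}=N$.

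For $j=1$, which requires $s>1$, these choices give $N^{-(k+d/2)/d}$ and $N^{-(s-1+k)/d}\le N^{-s/d}$. For $j\ge2$, which requires $s>2$, they give $N^{-(k+d/2)/d}$ and $N^{-2k/d}$. Since $k\ge1$, we obtain $W(N)=N^{-s_*/d}$ in all cases. The last assertion holds because $W$ is nondecreasing in $p$.

(b) Here $N_*\ge p^r$, so the constraint $N_0\ge1$ is inactive at $N=N_*$. Given $N_{j-1}$, the best chain has $N_a=N_{j-1}p^{-(j-1-a)}$ for $a<j$. The extreme choices are $N_{j-1}=N$ and $N_{j-1}=N/p$. They give values $N^{-s/d}p^{e/(2d)}$ with, respectively,
$$e=(j-1)(2s-j-2)\qquad\text{and}\qquad e=(j-1)(2s-j-2)+2s-2-d .$$
Both exponents increase with $j$ for $1\le j\le r$. Hence $W(N_*)=N_*^{-s/d}p^{\kappa/(2d)}$, and we solve (3.2).

(c) Every chain has value at most $(N/p^j)^{-(s+j(k-1))/d}$. This is at most $N^{-s/d}$ whenever $p^{s+r(k-1)}\le N^{k-1}$. Take $N=n^{d/(2s+d)}$. ∎

**Lemma A.4.** *Let $E\subset\mathbb R^p$ be finite. If all tensors (5.1) of a field have norm at most $1$, then it is the field of Taylor polynomials of a function in $C\beta^s\mathcal F$. Here $\beta=s+\log_2(|E|+1)$, and $C$ depends only on $s$.*

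*Proof.* Put $d_x(z)=|z-x|$ for $x\in E$. Add a symbol $*$, with $d_*\equiv1$ and $P_*=0$. Taylor expansion at $x$ shows that, for $x,y\in E\cup\{*\}$ and $i\le r$,
$$\|D^i(P_x-P_y)(z)\|\le C\,(d_x(z)+d_y(z))^{s-i}. \tag{A.4}$$
For $z\notin E$, define
$$F(z)=\sum_xw_x(z)P_x(z),\qquad w_x=\frac{d_x^{-\beta}}{\sum_yd_y^{-\beta}},\qquad \varrho=\min_xd_x,$$
where $x$ and $y$ range over $E\cup\{*\}$.

Along any line with unit speed, the $i$th derivative of $\log d_x$ is at most $(i-1)!\,d_x^{-i}$ in absolute value. The $i$th derivative of $d_x^{-\beta}$ is therefore at most $C(\beta/\varrho)^i$ times the function itself. The same holds for the denominator of $w_x$ and for its reciprocal. By polarization,
$$\|D^iw_x\|\le C(\beta/\varrho)^iw_x\qquad(i\le r+1).$$
For $0<e\le s$, we separate the terms with $d_x\le2\varrho$ and use $w_x\le(\varrho/d_x)^\beta$ for the others. This gives
$$\sum_xw_xd_x^e\le(2\varrho)^e+(|E|+1)2^{e-\beta}\varrho^e\le C\varrho^e .$$
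Let $y$ attain the minimum defining $\varrho(z)$. Apply Leibniz's rule to $F-P_y=\sum_xw_x(P_x-P_y)$. By (A.4) and the last two displays,
$$\|D^i(F-P_y)(z)\|\le C\beta^i\varrho(z)^{s-i}\qquad(i\le r+1). \tag{A.5}$$
Thus $F$ extends to a $C^r$ function with the prescribed Taylor polynomials. Since $\varrho\le1$, its derivatives up to order $r$ are bounded by $C\beta^r$.

It remains to check the Hölder condition. Let $t=|z-z'|$. If $t\le\varrho(z)/(2\beta)$, we integrate (A.5) with $i=r+1$ along the segment from $z$ to $z'$. This gives
$$\|D^rF(z)-D^rF(z')\|\le C\beta^{r+1}\varrho(z)^{s-r-1}t\le C\beta^st^{s-r}.$$
Otherwise $\varrho(z)$ and $\varrho(z')$ are at most $3\beta t$. We apply (A.5) with $i=r$ at both points, and compare the two constant tensors $D^rP_y$ and $D^rP_{y'}$ by (A.4). The result is again at most $C\beta^st^{s-r}$. ∎

**Proof of Theorem 5.1.** The set $\mathcal G$ is compact and convex, and $\Psi$ is convex in $H$ and affine in $\Gamma$. By the minimax theorem, the value $v$ of (5.2) equals $\min_H\Psi(H,\Gamma^*)$ for some $\Gamma^*\in\mathcal G$.

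A tensor $Q$ of order $i$, arranged as in Section 5, has matrix norm between $\|Q\|$ and $p^{(i-2)_+/2}\|Q\|$. For $f\in\mathcal F$, Taylor's theorem bounds the tensors (5.1) by $1$. Hence $p^{-(r-2)_+}\theta(f)\theta(f)^\top\in\mathcal G$. The risk of $\hat HY$ at $f$ is $\Psi(\hat H,\theta(f)\theta(f)^\top)$, and so it is at most $p^{(r-2)_+}v$.

To bound $R^*$ from below, draw $\theta\sim\mathcal N(0,t\Gamma^*)$, where $t^{-1}=C_1(\log n)^{2s}\log(np)$ and $C_1$ is large. We use the following inequality [23]. A centered Gaussian $a\times b$ matrix $Z$ with $\mathbb EZZ^\top\preceq tI$ and $\mathbb EZ^\top Z\preceq tI$ satisfies
$$\mathbb P(\|Z\|\ge x)\le(a+b)e^{-x^2/(2t)} .$$
There are $O(n^2)$ matrices $Z_\nu$. A union bound and Lemma A.4 show that, with probability at least $23/24$, we have $\theta=\theta(f)$ for some $f\in\mathcal F$.

Given $Y=\Omega\theta+\varepsilon$, the target $\Lambda\theta$ is Gaussian with a fixed covariance $\Sigma$. Its trace satisfies
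$$\operatorname{tr}\Sigma=\min_H\Psi(H,t\Gamma^*)\ge tv .$$
For $G\sim\mathcal N(0,\Sigma)$ we have $\mathbb E|G|^4\le3(\operatorname{tr}\Sigma)^2$. The Paley–Zygmund inequality gives $\mathbb P(|G|^2\ge\operatorname{tr}\Sigma/2)\ge1/12$. By Anderson's inequality, every estimator therefore has squared error at least $tv/2$ with probability at least $1/12$. With probability at least $1/24$, this happens while $\theta$ comes from $\mathcal F$. Hence $R^*\ge tv/48$. ∎

**Proof of Corollary 5.2.** By the chain rule, $f\circ\phi$ has $C^u$ norm at most $C$, and the target is its gradient at $0$. Let $h=n^{-1/(2u+d)}$. Outside an event of probability $Ce^{-cnh^d}$, local polynomial regression on the $U_i$ with bandwidth $h$ has conditional risk at most $Ch^{2u-2}$, uniformly in $f$ [22]. For a given design this estimator is a linear function of $Y$, so its maximal risk bounds $R^*$. On the exceptional event, $R^*\le C$. Thus $\mathbb ER^*\le Ch^{2u-2}$, and Theorem 5.1 applies conditionally on the design.

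For the lower bound, let $U_i$ be uniform. Take a smooth $\chi$ supported in the cube, with $\chi(0)=0$ and $\partial_1\chi(0)\ne0$.

If $s\le k$, use $\phi(z)=(z,0)$ and $f_\pm(x)=\pm ch^s\chi((x_1,\dots,x_d)/h)$.

If $s>k$, use $\phi(z)=(z,h^k\chi(z/h),0)$ and $f_\pm(x)=\pm c\sin x_{d+1}$.

In both cases the divergence between the two samples is at most $Cnh^{2u+d}=C$, while the targets differ by at least $ch^{u-1}$. Le Cam's inequality completes the proof. ∎
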